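\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\renewcommand{\thelemma}{\thesection\arabic{lemma}}

\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Sep}{\textsc{$\sT$-Separability}}
\newcommand{\Mon}{\textsc{$\sT$-Monotonicity}}
\newcommand{\Meas}{\textsc{$\sT$-Measurability}}
\newcommand{\MC}{\textsc{Monotone Continuity}}
\newcommand{\Stat}{\textsc{Stationarity}}
\newcommand{\Dom}{\textsc{Dominance}}
\newcommand{\step}[2]{\emph{Step #1. #2}}
\title{An Elementary Derivation of Discounted Subjective\\
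Expected Utility in Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Bastianello--Vergopoulos
characterization of Discounted Subjective Expected Utility, for arbitrary state
and outcome spaces and all measurable acts. Stationarity divides time into
equally valuable periods. Utility and probability are obtained by counting
periods, and one covering argument extends the representation to every act. No
earlier representation theorem is invoked, and the strict clauses of two axioms
turn out to be redundant.
\end{abstract}

\section{Introduction}

Suppose that you value an income paid during the next ten years exactly as much
as the same income paid from year ten onward. You have then cut the future into
two equally valuable periods. How could you cut it into three? Postpone both
periods by the same delay. If your preferences are stationary, they remain
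equally valuable, and a new period opens in front of them. A short delay makes
the new period worth less than either of the old ones, and a long delay makes
it worth more. For some delay in between, the three are worth the same.
Repeating the operation produces four equal periods, then five, and so on.

This paper develops that observation into a proof of the theorem of Bastianello
and Vergopoulos (2024, 2026), henceforth BV. They show that six axioms on
preferences over uncertain streams of outcomes characterize the criterion
\[
V(f)\ =\ \int_\sS\int_0^\infty \lambda e^{-\lambda t}\,u[f(s,t)]\,dt\,d\mu(s).
\]
Their proof of sufficiency relies on three representation theorems. That of
Villegas (1964) supplies a measure on time, that of Machina and Schmeidler
(1992) turns streams into lotteries, and that of Anscombe and Aumann (1963)
supplies $u$ and $\mu$. Six further lemmas and a proposition then extend the
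representation to bounded streams, to bounded acts and to all
acts.\footnote{The statement of the theorem, the comparisons and the numbered
references to BV are based on the 2024 version. The appendix of the journal
version has not been consulted. We know of no proof by other authors.}

The proof below makes two simplifications. First, it needs none of the three
theorems. The equal periods can be located explicitly, which gives the discount
rate without a representation of the ranking of Borel sets. An act that does
not vary over time within these periods is a finite list, whose entries can be
reordered and cancelled. Counting entries gives $u$ and $\mu$ together. Second,
the extension to all acts takes place in one stage. A single lemma replaces an
act by a finite list, while preserving a given strict preference. It does not
distinguish deterministic from uncertain acts, or acts with best and worst
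outcomes from acts without them, and it does not involve null events.

Related literature. Several ingredients have precedents. Measurement by uniform
partitions is familiar from Savage (1954), and Chew and Sagi (2006) base
subjective probability on the exchange of outcomes between events. Kopylov
(2010) derives exponential discounting of step streams in continuous time by
Savage-type methods. Our computation of the cut points resembles the argument
of Bohnenblust (1940) for $L_p$ norms, and it ends with the easy case of the
theorem of Erd\H{o}s (1946) on monotone additive arithmetic functions.

The counting step is closest to Kothiyal, Spinu and Wakker (2014), who
axiomatize average utility on finite sequences of variable length; see also Li
and Wakker (2024). Lemma~\ref{average} is a version of their result, and we
prove it in full by the classical method of H\"older (1901). The derivation of
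countable additivity from monotone continuity goes back to Villegas (1964) and
Arrow (1970). The covering argument is modeled on the proof of the
Vitali--Carath\'eodory theorem (Rudin, 1987, Chapter~2).

From BV we keep the guiding idea that stationarity does the work of an
independence axiom. We also adapt their arguments for the measurability and
boundedness of $u$, the latter being of the St.~Petersburg type found in
Fishburn (1970), and their use of the uncountability and connectedness of the
time line. What this paper adds is the recursive construction of equal periods,
the resulting reduction to finite lists, and the one-stage extension.

Sections~\ref{framework} and~\ref{axioms} recall the setting and the axioms.
Section~\ref{result} states the theorem and outlines the argument, and
Section~\ref{example} gives an illustration. The appendices contain the
complete proof.

\section{Framework}\label{framework}

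The setting is that of BV. States form a measurable space $(\sS,\sB_\sS)$, and
outcomes form a measurable space $(\sX,\sB_\sX)$ with measurable singletons.
The time line $\sT=[0,\infty)$ carries its Borel $\sigma$-algebra $\sB_\sT$,
and $\sS\times\sT$ carries the product $\sigma$-algebra $\sB$. The set $\sF$ of
\emph{acts} consists of the measurable maps $\sS\times\sT\to\sX$. Throughout,
$\succsim$ is a complete, transitive and nontrivial relation on $\sF$.

Acts that depend only on time are called \emph{streams} and are written
$\bx,\by,\bz$. Acts that depend only on the state are called \emph{stochastic
acts}. Outcomes are regarded as constant acts. We use the same symbol
$\succsim$ for all restrictions of the preference.

For $t\in\sT$, the act $h_tf$ takes the value $h(s,t')$ when $t'<t$ and the
value $f(s,t'-t)$ when $t'\geq t$. For $E\in\sB$, the act $f_Eg$ agrees with
$f$ on $E$ and with $g$ elsewhere, and $f_Eg_Fh$ means $f_E(g_Fh)$. Where a
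subset of $\sS\times\sT$ is expected, $E\subseteq\sS$ stands for $E\times\sT$
and $A\subseteq\sT$ stands for $\sS\times A$.

A set in $\sB$ is \emph{null} when any two acts that agree outside it are
indifferent. A sequence of measurable sets is \emph{vanishing} when it
decreases to the empty set.

\section{Axioms}\label{axioms}

The six axioms are due to BV. Three of them concern streams only.

\Sep: Let $A,B\in\sB_\sT$ be disjoint, let $x^*\succ x$ and $y^*\succ y$ be
outcomes, and let $\bx,\by$ be streams. Then
\[
x^*_Ax_B\bx\succsim x_Ax^*_B\bx
\quad\Longleftrightarrow\quad
y^*_Ay_B\by\succsim y_Ay^*_B\by .
\]

\Mon: Streams with $\bx(t)\succsim\by(t)$ at every $t$ satisfy
$\bx\succsim\by$. (Strict clause.) If moreover $\bx(t)\succ\by(t)$ throughout a
non-null set in $\sB_\sT$, then $\bx\succ\by$.

\Meas: The sets $\{x\in\sX: x\succ\bx\}$ and $\{x\in\sX:\bx\succ x\}$ belong to
$\sB_\sX$ for every stream $\bx$.

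The other three concern arbitrary acts.

\MC: Let $f\succ g$, let $x$ be an outcome, and let $(E_n)$ be a vanishing
sequence in $\sB$. Then $x_{E_N}f\succ g$ and $f\succ x_{E_N}g$ for some $N$.

\Stat: The rankings $f\succsim g$ and $h_tf\succsim h_tg$ are equivalent, for
any acts $f,g,h$ and any time $t$.

\Dom: Acts with $f(s,\cdot)\succsim g(s,\cdot)$ at every $s$ satisfy
$f\succsim g$. (Strict clause.) If moreover $f(s,\cdot)\succ g(s,\cdot)$
throughout a non-null set in $\sB_\sS$, then $f\succ g$.

\section{Main result}\label{result}

For $\lambda>0$, write $\eps_\lambda$ for the probability measure on $\sB_\sT$
with density $\lambda e^{-\lambda t}$.

\begin{theorem}[Bastianello and Vergopoulos]\label{main}
The six axioms hold if and only if $\succsim$ is represented on $\sF$ by
\[
V(f)\ =\ \int_{\sS\times\sT}u[f(s,t)]\,d(\mu\times\eps_\lambda)(s,t),
\]
where $\lambda>0$, the function $u:\sX\to\mathbb{R}$ is nonconstant, bounded
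and measurable, and $\mu$ is a countably additive probability measure on
$\sB_\sS$. The preference determines $\lambda$ and $\mu$, and it determines $u$
up to a positive affine transformation.
\end{theorem}

The proof of sufficiency never uses the strict clauses of \Mon{} and \Dom. It
therefore also shows that both clauses follow from the remaining assumptions.

The argument runs as follows. Appendix~\ref{AppA} constructs a partition
$\Pi_n$ of time into $n$ equally valuable intervals. If the last interval
starts at $\tau_n$, then grouping intervals gives $\tau_{nm}=\tau_n+\tau_m$,
whence $\tau_n=(\log n)/\lambda$. Appendix~\ref{AppB} studies \emph{words},
which assign a finitely-valued stochastic act to each interval of some $\Pi_n$,
and proves the representation for them. Appendix~\ref{AppC} shows that, if
$f\succ g$, then $f$ can be replaced by a word of at most slightly higher
value, and $g$ by a word of at most slightly lower value, without losing the
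strict preference. This gives $V(f)\geq V(g)$, and the full equivalence follows
in a few lines. Appendix~\ref{AppD} checks necessity and uniqueness.

Beyond basic integration, we use Fubini's theorem for bounded measurable
functions and the following part of the Carath\'eodory extension theorem
(Billingsley, 1995, Sections~18 and~3). If $P$ is a probability measure on the
$\sigma$-algebra generated by an algebra $\mathcal{R}$, then every measurable
set $A$ satisfies
\begin{equation}\label{outer}
P(A)\ =\ \inf\Big\{\sum_{j\geq1}P(R_j)\ :\ R_j\in\mathcal{R},\
A\subseteq\bigcup_{j\geq1}R_j\Big\}.
\end{equation}
We also record that, by the change of variable $t'\mapsto t'-t$, any functional
$V$ of the form in Theorem~\ref{main} satisfies
\begin{equation}\label{shift}
V(h_tf)-V(h_tg)\ =\ e^{-\lambda t}\,[V(f)-V(g)].
\end{equation}

\section{Equal periods, discounting and subjective probability}\label{example}

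Return to the agent of the introduction, for whom $\tau_2=10$. Her first
partitions are as follows, with rounded cut points.
\[
\begin{array}{c|cccc}
\Pi_2 & & & [0,\,10) & [10,\,\infty)\\
\Pi_3 & & [0,\,5.85) & [5.85,\,15.85) & [15.85,\,\infty)\\
\Pi_4 & [0,\,4.15) & [4.15,\,10) & [10,\,20) & [20,\,\infty)
\end{array}
\]
Each row is obtained by delaying the previous one. To see why $\tau_4=20$, note
that the last two periods of $\Pi_4$ are together worth as much as the first
two, so they must start at year $10$. They are also a delayed copy of $\Pi_2$,
so they are separated ten years later. The same reasoning gives
$\tau_{nm}=\tau_n+\tau_m$, which forces $\tau_n=10\log_2n$.

The same periods explain why beliefs are additive. Let $a\succ b$ be outcomes
and let $E,F$ be disjoint events. Compare two acts that yield $b$ outside
$E\cup F$ and are otherwise given by
\[
\begin{array}{c|cc}
 & [0,10) & [10,\infty)\\ \hline
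E & a & b\\
F & b & a
\end{array}
\qquad\text{and}\qquad
\begin{array}{c|cc}
 & [0,10) & [10,\infty)\\ \hline
E & a & b\\
F & a & b
\end{array}
\]
They are indifferent by \Dom, an exchange that also appears in Section~5 of BV.
The first act is a bet on $E$ followed by a bet on $F$. The second is a bet on
$E\cup F$ followed by $b$. Lemma~\ref{average} shows that such lists are ranked
by the average value of their entries. If $b$ has value $0$ and $\mu$ denotes
the value of a bet, the indifference reads $\mu(E)+\mu(F)=\mu(E\cup F)$.

\appendix
\section*{Appendix}

Appendices~\ref{AppA}--\ref{AppC} assume the six axioms without the two strict
clauses. Applying \Mon{} at each state and then \Dom{} gives
\begin{equation}\label{M}
f(s,t)\succsim g(s,t)\ \text{ for all }(s,t)
\quad\Longrightarrow\quad f\succsim g. \tag{M}
\end{equation}
By \eqref{M} and nontriviality, not all outcomes are indifferent. Fix outcomes
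$a\succ b$.

\section{Discounting}\label{AppA}

This appendix constructs the equal periods and the discount rate. For
$A,B\in\sB_\sT$, write $A\succsim B$ when $a_Ab\succsim a_Bb$. Then
$\sT\succ\varnothing$, and $A\supseteq B$ implies $A\succsim B$ by \eqref{M}.

\begin{lemma}\label{periods}
Let $A,B\in\sB_\sT$.
\begin{enumerate}
\item[(i)] For every $t\in\sT$, $A\succsim B$ if and only if
$t+A\succsim t+B$.
\item[(ii)] If $A$ and $B$ are disjoint and $A\sim B$, then
$x_Ay_B\bz\sim y_Ax_B\bz$ for all outcomes $x,y$ and streams $\bz$.
\item[(iii)] If $A\succ B$ and $(C_n)$ is vanishing in $\sB_\sT$, then
$A\setminus C_n\succ B\cup C_n$ for all large $n$.
\item[(iv)] If $0\leq t<t'$, then
$[t,\infty)\succ[t',\infty)\succ\varnothing$.
\item[(v)] Sets that differ by finitely many points are indifferent. Hence
(iii) extends to decreasing sequences with finite intersection.
\item[(vi)] For every $c\geq0$, there is $d>0$ with $[0,d)\sim[d+c,\infty)$.
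\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply \Stat, noting that $b_t(a_Ab)=a_{t+A}b$.

(ii) If $x\sim y$, use \eqref{M}. Otherwise, say $x\succ y$. The hypothesis
reads $a_Ab_Bb\sim b_Aa_Bb$. Apply \Sep{} to $(A,B)$ and to $(B,A)$.

(iii) \MC{} with the outcome $b$ gives $A\setminus C_N\succ B$ for some $N$. A
second application, with the outcome $a$, gives
$A\setminus C_N\succ B\cup C_{N'}$ for some $N'$. By \eqref{M}, every
$n\geq\max(N,N')$ works.

(iv) Let $d=t'-t$. If $[d,\infty)\succsim\sT$, then (i) and induction give
$[nd,\infty)\succsim\sT$ for all $n$. This contradicts (iii) applied to
$\sT\succ\varnothing$. So $\sT\succ[d,\infty)$, and (i) gives
$[t,\infty)\succ[t',\infty)$. Likewise,
$[t',\infty)\succ[t'+1,\infty)\succsim\varnothing$.

(v) Suppose that $\{t\}\succ\varnothing$ for some $t$, and hence for all $t$ by
(i). By (iii), each $t$ satisfies $\{t\}\succ[n,\infty)$ for some integer $n$.
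Since $\sT$ is uncountable, the same $n$ serves for infinitely many distinct
times $t_1,t_2,\dots$. The sets $C_k=\{t_k,t_{k+1},\dots\}$ are vanishing. So
(iv) and (iii) give $[n,\infty)\succ C_k\succsim\{t_k\}$ for large $k$, a
contradiction. Thus $\{t\}\sim\varnothing$ for all $t$. By (ii) for the sets
$\{t\}$ and $\varnothing$, changing a stream at one time is a matter of
indifference. For the last assertion, remove the finite intersection from each
$C_n$ and apply (iii).

(vi) Let $D^+$ and $D^-$ be the sets of $d\in\sT$ with
$[0,d)\succ[d+c,\infty)$ and $[d+c,\infty)\succ[0,d)$, respectively. By (iv),
$0\in D^-$. By (iii) applied to $\sT\succ\varnothing$ and $C_n=[n,\infty)$,
large integers lie in $D^+$. Both sets are open in $\sT$: at a point $d$ of
either, apply (v) with $C_n$ the set of times within $1/n$ of $d$ or of $d+c$.
Since $\sT$ is connected, some $d$ lies in neither set, and this $d$ is not
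$0$.
\end{proof}

Set $\tau_1=0$. Given $\tau_n$, apply Lemma~\ref{periods}(vi) with $c=\tau_n$
to choose $\tau_{n+1}>\tau_n$ such that
\begin{equation}\label{recursion}
[0,\ \tau_{n+1}-\tau_n)\ \sim\ [\tau_{n+1},\infty).
\end{equation}
Let $\Pi_n$ be the partition of $\sT$ into $n$ left-closed, right-open
intervals, called \emph{cells}, with left endpoints $\tau_n-\tau_k$ for
$k=n,\dots,1$. Its last cell is $[\tau_n,\infty)$. Note that $\Pi_{n+1}$
consists of $[0,\tau_{n+1}-\tau_n)$ followed by a translate of $\Pi_n$.

\begin{proposition}\label{grid}
If a stream is constant on each cell of $\Pi_n$, then permuting its values
among the cells gives an indifferent stream. Moreover, there is $\lambda>0$
such that $\tau_n=(\log n)/\lambda$ for all $n$.
\end{proposition}

\begin{proof}
\step{1}{Permutations.} For $k<n$, write \eqref{recursion} with index $k$ and
translate both sides by $\tau_n-\tau_{k+1}$. Lemma~\ref{periods}(i) gives
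$[\tau_n-\tau_{k+1},\tau_n-\tau_k)\sim[\tau_n,\infty)$. So all cells of $\Pi_n$
are indifferent. Lemma~\ref{periods}(ii) then proves the first claim for
transpositions, and hence for all permutations.

\step{2}{$\tau_{nm}=\tau_n+\tau_m$.} Group the cells of $\Pi_{nm}$ into $n$
blocks of $m$ consecutive cells. By Step~1, the blocks are mutually
indifferent. Counted from the right, the left endpoints of the blocks are
$p_k=\tau_{nm}-\tau_{km}$, and those of the cells of $\Pi_n$ are
$q_k=\tau_n-\tau_k$. Suppose $p_1>q_1$. Since $p_n=q_n=0$, there is a first
index $k\geq2$ with $p_k\leq q_k$. Then $[p_k,p_{k-1})$ contains
$[q_k,q_{k-1})$, so
\[
[p_1,\infty)\ \sim\ [p_k,p_{k-1})\ \succsim\ [q_k,q_{k-1})\ \sim\ [q_1,\infty),
\]
contrary to Lemma~\ref{periods}(iv). Exchanging $p$ and $q$ rules out
$q_1>p_1$. Hence $p_1=q_1$, as required.

\step{3}{The logarithm.} Given $n,j\geq1$, choose $k$ with
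$2^k\leq n^j<2^{k+1}$. Since $(\tau_n)$ is increasing, Step~2 gives
$k\tau_2\leq j\tau_n<(k+1)\tau_2$. Thus $|\tau_n/\tau_2-\log_2n|\leq1/j$ for
every $j$. Take $\lambda=(\log2)/\tau_2$.
\end{proof}

The left endpoints of $\Pi_n$ are therefore the times $\lambda^{-1}\log(n/k)$.
It follows that each cell of $\Pi_n$ has $\eps_\lambda$-measure $1/n$ and is a
union of $m$ cells of $\Pi_{nm}$. As $n$ varies, the endpoints are dense in
$\sT$.

\section{Utility and probability}\label{AppB}

This appendix constructs $u$ and $\mu$. A \emph{letter} is a finitely-valued
stochastic act; in particular, outcomes are letters. A \emph{word} of length
$n\geq1$ is a list $w=\langle\phi_1,\dots,\phi_n\rangle$ of letters. It stands
for the act equal to $\phi_k$ during the $k$th cell of $\Pi_n$, in
chronological order. We write $vw$ for the concatenation of two lists. Words
obey three rules.
\begin{enumerate}
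\item[(W1)] \emph{Reordering the letters gives an indifferent word.} Apply
Proposition~\ref{grid} at each state, and then \Dom.
\item[(W2)] \emph{If $w,w'$ have the same length, then $w\succsim w'$ if and
only if $vw\succsim vw'$.} Indeed, for $w$ of length $n$, the word
$\langle\phi\rangle w$ is the act $\phi_tw$ with $t=\tau_{n+1}-\tau_n$. Apply
\Stat{} once for each letter of $v$.
\item[(W3)] \emph{Repeating every letter $m$ times in place leaves the act
unchanged.} This holds because $\Pi_{nm}$ splits each cell of $\Pi_n$ into $m$
cells.
\end{enumerate}

\begin{lemma}\label{average}
There is a unique real function $L$ on letters such that $L(a)=1$, $L(b)=0$,
and $\succsim$ is represented on words by the average of $L$ over their
letters.
\end{lemma}

\begin{proof}
\step{1}{An ordered group.} Let $[w]$ be the formal sum of the letters of $w$,
in the free abelian group generated by the letters. The differences $[w]-[w']$
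with $w,w'$ of equal length form a subgroup $G$. Declare $[w]-[w']\geq0$ when
$w\succsim w'$. This is well defined. If $[w]-[w']=[v]-[v']$, then $v'w$ is a
reordering of $w'v$, so (W1) and (W2) give
\[
w\succsim w'\iff v'w\succsim v'w'\iff w'v\succsim w'v'\iff v\succsim v'.
\]
Sums of nonnegative elements are nonnegative, because $w\succsim w'$ and
$v\succsim v'$ imply $vw\succsim vw'\sim w'v\succsim w'v'$. Writing
$\alpha\geq\beta$ for $\alpha-\beta\geq0$ thus defines a complete, transitive
and translation-invariant relation on $G$. Let $>$ be its strict part. Weak and
strict inequalities can be added as usual. In particular, for $m\geq1$, we have
$\alpha\geq0$ if and only if $m\alpha\geq0$.

\step{2}{If $\alpha>0$ and $\beta\in G$, some positive multiple of $\alpha$
exceeds $\beta$.} Write $\beta=[v]-[v']$ with $v,v'$ of length $k$. Let $y$ be
a best and $x$ a worst outcome among the finitely many values of $v$ and $v'$.
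By \eqref{M}, $\beta\leq k([y]-[x])$. Next write $\alpha=[w]-[w']$, so that
$w\succ w'$. After appending $y$ to both words, we may assume that $w$ ends
with $y$. Let $n$ be their common length. \MC{} gives $m$ such that
\[
x_{[\tau_{nm},\infty)}w\ \succ\ w'.
\]
By (W3), regard $w$ and $w'$ as words of length $nm$. The modification on the
left replaces one letter $y$ by $x$. Hence $m\alpha>[y]-[x]$, and so
$km\alpha>\beta$.

\step{3}{Measurement.} Let $e=[a]-[b]>0$ and $\alpha\in G$. For integers $k$
and $m\geq1$, the truth of $m\alpha\geq ke$ depends only on $k/m$, and it is
preserved when $k/m$ decreases. By Step~2, it holds for some fractions and
fails for others. Therefore
\[
\ell(\alpha)\ =\ \sup\{k/m\ :\ m\alpha\geq ke\}
\]
is finite, and $\ell(e)=1$. If $k/m<\ell(\alpha)$ and $k'/m<\ell(\beta)$, then
$m(\alpha+\beta)\geq(k+k')e$. If $k/m>\ell(\alpha)$ and $k'/m>\ell(\beta)$,
then $m(\alpha+\beta)<(k+k')e$. It follows that
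$\ell(\alpha+\beta)=\ell(\alpha)+\ell(\beta)$.

Clearly $\alpha\geq0$ implies $\ell(\alpha)\geq0$. If $\alpha>0$, then
$m\alpha>e$ for some $m$ by Step~2, so $\ell(\alpha)>0$. Thus $\ell$ represents
the order on $G$. The function $L(\phi)=\ell([\phi]-[b])$ now has the required
property for words of equal length, and hence for all words by (W3).

Finally, any other such function $L'$ induces an additive $\ell'$ that
represents the order on $G$ and has $\ell'(e)=1$. Then $m\alpha\geq ke$ if and
only if $\ell'(\alpha)\geq k/m$. So $\ell'=\ell$ and $L'=L$.
\end{proof}

Define $u(x)=L(x)$ for $x\in\sX$, and $\mu(E)=L(a_Eb)$ for $E\in\sB_\sS$. Note
that $u$ represents $\succsim$ on outcomes, with $u(a)=1$ and $u(b)=0$.

\begin{proposition}\label{words}
The function $u$ is measurable and bounded, $\mu$ is a countably additive
probability measure, and the functional $V$ associated with $(\lambda,u,\mu)$
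represents $\succsim$ on words.
\end{proposition}

\begin{proof}
\step{1}{For finitely many letters $\phi_i$ and integers $c_i$, if
$\sum_ic_i\,u[\phi_i(s)]\geq0$ at every state $s$, then
$\sum_ic_iL(\phi_i)\geq0$.} Put $c_i$ copies of $\phi_i$ in a word $w$ when
$c_i>0$, and $-c_i$ copies in a word $w'$ when $c_i<0$. Pad both with $b$ to a
common length. Lemma~\ref{average} gives $w(s,\cdot)\succsim w'(s,\cdot)$ for
all $s$. By \Dom, $w\succsim w'$, and Lemma~\ref{average} gives the claim.

\step{2}{$\mu$ is a countably additive probability measure.} We have
$\mu(\sS)=1$ and $u\circ(a_Eb)=\one_E$. Step~1 shows that $\mu\geq0$. Applied
with both signs to $\one_E+\one_F-\one_{E\cup F}=0$, for disjoint $E,F$, it
shows that $\mu$ is finitely additive. Now let $(E_n)$ be vanishing in
$\sB_\sS$. The word $\langle a,b,\dots,b\rangle$ of length $m$ is strictly
preferred to $b$, and hence to some $a_{E_N}b$ by \MC. So $\mu(E_N)<1/m$. Thus
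$\mu(E_n)\to0$, which gives countable additivity.

\step{3}{Representation.} Let the letter $\phi$ take the values $x_i$ on the
sets $E_i$ of a finite measurable partition. For $m\geq1$, put
$k_i=\lfloor m\,u(x_i)\rfloor$. Then
$\sum_ik_i\one_{E_i}\leq m\,(u\circ\phi)\leq\sum_i(k_i+1)\one_{E_i}$, so
Step~1 gives
\[
\sum_ik_i\,\mu(E_i)\ \leq\ mL(\phi)\ \leq\ \sum_i(k_i+1)\,\mu(E_i).
\]
Dividing by $m$ and letting $m\to\infty$ yields
$L(\phi)=\int u\circ\phi\,d\mu$. Since the cells of $\Pi_n$ have measure $1/n$,
the value $V(w)$ is the average of $L$ over the letters of $w$.

\step{4}{$u$ is measurable.} The values of deterministic words are the rational
convex combinations of values of $u$, so they are dense between $\inf u$ and
$\sup u$. Given a real $q$ with $\inf u\leq q<\sup u$, choose deterministic
words $w_j$ with $V(w_j)\downarrow q$. Then
$\{u>q\}=\bigcup_j\{x:x\succ w_j\}$, which is measurable by \Meas. For any
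other $q$, the set $\{u>q\}$ is $\sX$ or $\varnothing$.

\step{5}{$u$ is bounded.} If $\sup u=\infty$, choose outcomes
$x_1\prec x_2\prec\cdots$ with $u(x_n)/n\to\infty$. Let $\bz$ equal $x_n$ on
$[\tau_n,\tau_{n+1})$ for each $n$. Let $\bz'$ equal $x_2$ on $[0,\tau_2)$ and
$\bz$ elsewhere. Since $\langle x_2,x_1\rangle\succ\langle x_1,x_1\rangle$,
\Sep{} for the sets $\varnothing$ and $[0,\tau_2)$ gives $\bz'\succ\bz$. By
\MC, this preference survives when $\bz'$ is replaced by $x_1$ on some
$[\tau_N,\infty)$. No value of the resulting stream is better than $x_{N+1}$.
So \eqref{M} gives, for every $n$,
\[
x_{N+1}\ \succ\ \bz\ \succsim\ \langle x_1,\dots,x_1,x_n\rangle,
\]
where the last word has length $n$. By Step~3,
$u(x_{N+1})>[(n-1)u(x_1)+u(x_n)]/n$ for all $n$, which is impossible. The
axioms are unaffected by reversing $\succsim$, so the same argument applied to
$-u$ bounds $u$ from below.
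\end{proof}

\section{Representation}\label{AppC}

This appendix passes from words to all acts. By Proposition~\ref{words}, $V$ is
defined on all of $\sF$. Write $P=\mu\times\eps_\lambda$. A \emph{box} is a set
$E\times I$, where $E\in\sB_\sS$ and $I$ is a cell of some $\Pi_n$. Any
finitely many of the partitions $\Pi_n$ are refined by another one, and their
endpoints are dense. So the finite disjoint unions of boxes form an algebra
that generates $\sB$, and \eqref{outer} holds with each $R_j$ a box.

\begin{lemma}\label{cover}
Let $f\succ g$ and $\eta>0$.
\begin{enumerate}
\item[(i)] There is a word $w$ with $w\succ g$ and $V(w)\leq V(f)+3\eta$.
\item[(ii)] There is a word $w'$ with $f\succ w'$ and $V(w')\geq V(g)-3\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i). Part (ii) is the same argument with $\succsim$ reversed and $-u$
in place of $u$. Adding a constant to $u$ does not affect the statement, so in
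this proof we take $\inf u=0$. Fix an outcome $y$ with $u(y)\leq\eta$.

\step{1}{Rounding up.} Each nonempty set $u(\sX)\cap[k\eta,(k+1)\eta)$, with
$k$ an integer, contains either a maximum or a sequence increasing to its
supremum. Collecting these values, we obtain outcomes $x_1,x_2,\dots$, not
necessarily distinct, such that every $x\in\sX$ satisfies
$u(x)\leq u(x_i)\leq u(x)+\eta$ for some $i$. Let $A_i$ be the set of $(s,t)$
for which $i$ is the first such index for $x=f(s,t)$. The sets $A_i$ are
measurable, disjoint and cover $\sS\times\sT$, and
$\sum_iu(x_i)P(A_i)\leq V(f)+\eta$.

\step{2}{Covering.} By \eqref{outer}, cover each $A_i$ with boxes
$R_{i1},R_{i2},\dots$ such that
$u(x_i)\sum_jP(R_{ij})\leq u(x_i)P(A_i)+2^{-i}\eta$. The sets
\[
E_n\ =\ (\sS\times\sT)\setminus\bigcup_{i,j\leq n}(A_i\cap R_{ij})
\]
are vanishing. So \MC{} gives $N$ with $y_{E_N}f\succ g$.

\step{3}{The word.} Let $w(s,t)$ be the best outcome in
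\[
\{y\}\ \cup\ \{x_i\ :\ i\leq N\text{ and }(s,t)\in R_{ij}
\text{ for some }j\leq N\},
\]
with ties broken in a fixed order. This outcome depends only on which of
finitely many boxes contain $(s,t)$, so $w$ is a word. On $E_N$, we have
$w(s,t)\succsim y$. Any other point lies in some $A_i\cap R_{ij}$ with
$i,j\leq N$, and there $w(s,t)\succsim x_i\succsim f(s,t)$. Hence \eqref{M}
gives $w\succsim y_{E_N}f\succ g$. Finally, since $u\geq0$, we have
$u\circ w\leq u(y)+\sum_{i,j}u(x_i)\one_{R_{ij}}$. Integrating gives
\[
V(w)\ \leq\ \eta+\sum_iu(x_i)P(A_i)+\eta\ \leq\ V(f)+3\eta.\qedhere
\]
\end{proof}

\begin{proposition}\label{all}
For all acts $f,g$, we have $f\succ g$ if and only if $V(f)>V(g)$.
\end{proposition}

\begin{proof}
\step{1}{If $f\succ g$, then $V(f)\geq V(g)$.} Apply Lemma~\ref{cover}(i) to
$f\succ g$, and then Lemma~\ref{cover}(ii) to $w\succ g$. This gives words
$w\succ w'$, and Proposition~\ref{words} yields
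\[
V(f)+3\eta\ \geq\ V(w)\ >\ V(w')\ \geq\ V(g)-3\eta.
\]
Let $\eta\to0$.

\step{2}{If $V(f)>V(g)$, then $f\succ g$.} The values of words are dense in
$[\inf u,\sup u]$, so there are words with $V(f)>V(w)>V(w')>V(g)$. Step~1
excludes $w\succ f$ and $g\succ w'$. Thus $f\succsim w\succ w'\succsim g$.

\step{3}{If $f\succ g$, then $V(f)>V(g)$.} Fix $t>0$. By \Stat,
$a_tf\succ a_tg$. The open intervals $(0,t/n)$ are vanishing, so \MC{} gives
$b_I(a_tf)\succ a_tg$ for one of them, $I$. By Step~1,
$V(a_tf)-\eps_\lambda(I)\geq V(a_tg)$. By \eqref{shift},
$e^{-\lambda t}[V(f)-V(g)]\geq\eps_\lambda(I)>0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{AppD}

\emph{Sufficiency.} Propositions~\ref{grid} and~\ref{words} provide $\lambda$,
$u$ and $\mu$ with the stated properties. By Proposition~\ref{all} and
completeness, $f\succsim g$ if and only if $V(f)\geq V(g)$.

\emph{Necessity.} Suppose that $V$ represents $\succsim$, and put
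$P=\mu\times\eps_\lambda$. In \Sep, each of the two rankings is equivalent to
$\eps_\lambda(A)\geq\eps_\lambda(B)$. The sets in \Meas{} are $\{u>V(\bx)\}$
and $\{u<V(\bx)\}$, which are measurable. Changing an act on $E_n$ changes its
value by at most $2\sup|u|\cdot P(E_n)$. This tends to $0$ along a vanishing
sequence, which gives \MC. Formula~\eqref{shift} gives \Stat. Next, Fubini's
theorem gives
\begin{align*}
V(\bx)-V(\by)&=\int_\sT\big(u[\bx(t)]-u[\by(t)]\big)\,d\eps_\lambda(t),\\
V(f)-V(g)&=\int_\sS\big(V(f(s,\cdot))-V(g(s,\cdot))\big)\,d\mu(s),
\end{align*}
and hence the weak parts of \Mon{} and \Dom. Sets of $P$-measure zero are null,
so non-null sets have positive measure. A nonnegative function that is positive
on a set of positive measure has a positive integral, and the strict clauses
follow.

\emph{Uniqueness.} Let $(\lambda',u',\mu')$ be any representation. The axioms
then hold, so we may compare it with the triple $(\lambda,u,\mu)$ constructed
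above. After a positive affine transformation, $u'(a)=1$ and $u'(b)=0$. The
indifference $[0,\tau_2)\sim[\tau_2,\infty)$ gives $e^{-\lambda'\tau_2}=1/2$,
so $\lambda'=\lambda$. Words are therefore ranked by the average of
$L'(\phi)=\int u'\circ\phi\,d\mu'$, and Lemma~\ref{average} gives $L'=L$.
Evaluating at the letters $x$ and $a_Eb$ gives $u'=u$ and $\mu'=\mu$.\qed

\end{document}
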